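# Universality for the singularity strata of rational plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rational plane curves of degree $d$ may be sorted by the topological types of their singularities. For quartics, and for singularities of multiplicity $d/2$, the resulting strata are known to be irreducible. We prove that in general they are as complicated as arbitrary schemes. For every nonempty affine scheme $Y$ of finite type over $\mathbb Q$, some stratum of rational curves with a single singular point maps smoothly onto $Y_{\mathbb C}$, with irreducible unirational fibers. Thus these strata can have arbitrary singularities, nilpotents, components, and fields of definition. The same happens for curves whose Hilbert–Burch matrix is balanced.

**Table of Contents**

0. Introduction, terminology, and preliminary results.
1. The Spectral Lemma.
2. The Sum Lemma.
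3. Incidence relations as congruences between polynomials.
4. The model curves and their singularity.
5. The Reconstruction Lemma and the proof of the main theorem.
6. Curves with a balanced Hilbert–Burch matrix.

## Section 0. Introduction, terminology, and preliminary results.

### Subsection 0.A. Introduction.

Let $g_1,g_2,g_3$ be binary forms of degree $d$ which map $\mathbb P^1$ birationally onto a plane curve. Cox, Kustin, Polini, and Ulrich [CKPU] read the singularities of this curve from a Hilbert–Burch matrix for the $g_i$, and they stratify the space of parameterizations accordingly. They treat the points of multiplicity $d/2$ in every even degree, and all singularities in degree four. Their strata are irreducible, and they compute the dimensions. They propose their normal forms as a starting point for the remaining singularities in higher degree.

The question behind this program is what the space of rational curves with prescribed singularities looks like in general. We show that it can look like anything.

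Write $V_d(\Sigma)$ for the scheme of irreducible plane curves of degree $d$ with exactly one singular point, of topological type $\Sigma$. These curves are rational precisely when $\delta(\Sigma)=\binom{d-1}2$.

**Theorem 0.1.** *Let $Y$ be a nonempty affine scheme of finite type over $\mathbb Q$. There exist a degree $d$, a topological type $\Sigma$ with $\delta(\Sigma)=\binom{d-1}2$, and a morphism*
$$\pi:V_d(\Sigma)\longrightarrow Y_{\mathbb C}$$
*with the following properties.*

1. *The morphism $\pi$ is smooth and surjective, and its fibers are irreducible and unirational.*
2. *On closed points, $\pi$ commutes with the automorphisms of $\mathbb C$.*
3. *For every subfield $L\subseteq\mathbb C$, the curves defined over $L$ map onto $Y(L)$.*

The theorem describes an entire stratum, and not only one of its local rings. We record some consequences at once.

**Corollary 0.2.** *The strata of rational plane curves with one singular point have the following properties.*

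1. *Up to smooth factors, they exhibit every singularity of finite type over $\mathbb Q$. In particular, they can be non-reduced and non-equidimensional.*
2. *For each number field $K$, some stratum has $[K:\mathbb Q]$ components, which $\operatorname{Aut}(\mathbb C)$ permutes as it permutes the embeddings of $K$. This stratum contains a curve defined over $L$ if and only if $K$ embeds in $L$.*
3. *Some strata are smooth and irreducible but not unirational.*

*Proof.* The morphism $\pi$ is smooth with irreducible fibers, so it induces a bijection on irreducible components. For (1), take $Y$ with the desired singularity. For (2), take $Y=\operatorname{Spec}K$. For (3), take a smooth, geometrically irreducible affine curve of positive genus. ∎

Results of this kind go back to Mnëv's theorem on configurations of points and lines [Mn]. We use its scheme-theoretic form, due to Lafforgue [La]. Families of irreducible nodal curves are smooth and, by Harris [Ha], irreducible. Wahl [W2] found a non-reduced family of curves with nodes and cusps. Luengo [Lu] found a singular family of curves of positive genus with one singular point. Degtyarev [De] produced strata with many components, and Lönne and Penegini [LP] obtained a faithful Galois action on components.

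The closest result to ours is Vakil's theorem [Va] that every singularity type occurs on some family of plane curves with nodes and cusps. His method cannot reach genus zero. A rational curve of degree $d$ has fewer than $3d$ cusps, and in that range families with nodes and cusps are classically known to be smooth. We know of no earlier universality theorem for rational curves. See [GS] for a survey of equisingular families.

The difficulty is that Mnëv's theorem needs many independent objects, while we have only one curve. We use curves of the form
$$s=\tau^{3p_1\cdots p_m},\qquad y=c(s)+G(t)+\sum_{j=1}^m\varepsilon_j\tau^{e_j}F_j(t),\qquad t=\tau^{p_1\cdots p_m},$$
where the $p_j$ are distinct primes. The product of the groups $\mu_{p_j}$ is cyclic, so the curve is rational. Each factor $\mu_{p_j}$ detects only one summand of $y$, so the singularities record each polynomial $F_j$ separately.

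Section 1 shows how to gather the singularities of such a curve into one point of the plane. Section 2 contains the combinatorial facts which separate the summands. In Section 3 we translate a configuration of points and lines into congruences for the $F_j$. The curves are built in Section 4. In Section 5 we prove that there are no other curves with the same singularity, even infinitesimally. Section 6 transfers the theorem to the balanced curves of [CKPU].

### Subsection 0.B. Terminology.

We work over $\mathbb C$. The letter $A$ always denotes a finite-dimensional local $\mathbb C$-algebra, and $\mu_e$ is the group of $e$-th roots of unity.

The irreducible curves of degree $d$ with prescribed topological singularity types form a locally closed subscheme of the space of all curves of degree $d$. Its $A$-points are the equisingular deformations; see [GS, Introduction]. We use two standard facts from [W1] and [GLS, Ch. II, §2].

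**(E1)** An equisingular deformation of a singular germ is equisingular along a unique section. Equisingularity along a section means that the deformation is equimultiple along it, and that after the section is blown up the reduced total transform is equisingular at each singular point. The new sections lie on the exceptional divisor, and the strict transform is equimultiple along them. For an ordinary multiple point, equimultiplicity is the only condition.

**(E2)** A deformation is equisingular if and only if it is induced from the $\mu$-constant stratum of the semiuniversal deformation. This stratum is smooth. Along it the topological type is constant and the branches deform separately.

Let $\mathcal M$ be a simple matroid of rank three with four chosen points in general position. We write $\operatorname{Real}(\mathcal M)$ for the scheme of realizations of $\mathcal M$ in $\mathbb P^2$ which send these four points to the standard frame. It is the quotient by $\operatorname{PGL}_3$ of the scheme of all realizations.

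### Subsection 0.C. Preliminary results.

**Theorem 0.3** ([La, Théorème I.14]; see also [Ca]). *For every affine scheme $Y$ of finite type over $\mathbb Z$ there is a matroid $\mathcal M$ as above such that $\operatorname{Real}(\mathcal M)$ is isomorphic to an open subscheme of some $Y\times\mathbb A^r$ which surjects onto $Y$.*

We apply this to an integral model of the scheme in Theorem 0.1. The next lemma is Zariski's discriminant criterion, in the form which we need over $A$.

**Lemma 0.4.** *Let $\Phi\in A\{s\}[y]$ be monic. Suppose that its reduction factors as $\bar\Phi(\sigma^e,y)=\prod_a(y-\bar y_a(\sigma))$ with distinct $\bar y_a$, and put $\kappa_{ab}=\operatorname{ord}(\bar y_a-\bar y_b)$. The curve $s\Phi=0$ is equisingular at all of its singular points on $s=0$ if and only if*
$$\Phi(\sigma^e,y)=\prod_a(y-y_a),\qquad y_a-y_b=\sigma^{\kappa_{ab}}\cdot\text{unit},$$
*for some lifts $y_a\in A\{\sigma\}$ of the $\bar y_a$.*

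*Proof.* By Hensel's Lemma we may assume that there is one singular point.

Suppose that the deformation is equisingular. By (E2) it extends to an equisingular family over a smooth germ containing $\operatorname{Spec}A$. The branches deform separately, and a factorization lifting a coprime factorization is unique up to units. So we may extend $s,y$ to coordinates in which the family is still $s\Phi=0$, with $\Phi$ a Weierstrass polynomial.

On each fiber of the family, the order in $s$ of the discriminant of $\Phi$ is $\mu+\deg_y\Phi-1$, where $\mu$ is the Milnor number of $\Phi$. This order is constant, so the discriminant is a power of $s$ times a unit. The roots are therefore holomorphic in $\sigma$ and the parameters. Their differences divide a power of $\sigma$, and so have the required form.

Conversely, suppose that the lifts exist. They are unique, by Hensel's Lemma over $A\{\sigma\}[1/\sigma]$. Hence $\mu_e$ permutes them as it permutes the $\bar y_a$. Expand each $y_a-\bar y_a$ in a basis of the maximal ideal of $A$, and replace the basis elements by independent variables. This gives a family over a smooth germ with the same contact orders $\kappa_{ab}$, hence with constant topological type. Our deformation is induced from it. ∎

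## Section 1. The Spectral Lemma.

In this section a classical de Jonquières transformation converts questions about one singular point into questions about the fibers of a covering of $\mathbb P^1$.

**Data 1.1.** Fix $n\ge2$ and $N\ge3$. Put $M=N+1$ and $d=nM$. Let $T_0,T_1,T_2$ be coordinates on $\mathbb P^2$, let $P=[0:0:1]$, and let $s=T_1/T_0$. Let $Q(T_0,T_1)$ be a form of degree $N$ with distinct roots. Let
$$\Phi=y^n+a_1y^{n-1}+\dots+a_n,$$
where $a_\nu(T_0,T_1)$ is a form of degree $\nu M$ and $a_n$ is prime to $Q$. The equation $\Phi=0$ defines a curve $\Gamma$ in the total space of $\mathcal O_{\mathbb P^1}(M)$. Put
$$f_{Q,\Phi}=\Phi(T_0,T_1,QT_2).$$

The *fiber type* of $\Gamma$ at $s_0$ is the list of topological types of $\Gamma\cup\{s=s_0\}$ at the points of $\Gamma$ over $s_0$, with the fiber as a distinguished branch.

Two cases will occur. If $\Gamma$ consists of $n$ sheets $y_a(s)$ near $s_0$, then the fiber type amounts to the contact orders $\operatorname{ord}(y_a-y_b)$, up to renumbering. If $\Gamma$ has a single branch $s-s_0=\sigma^n$, $y=y(\sigma)$, then the fiber type amounts to the characteristic exponents of $y(\sigma)$. Equivalently, it amounts to the function $\zeta\mapsto\operatorname{ord}(y(\sigma)-y(\zeta\sigma))$ on $\mu_n$.

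**Lemma 1.2. (The Spectral Lemma)** *Adopt Data 1.1.*

1. *The irreducible curves $C$ of degree $d$ which have multiplicity $d-n$ at $P$, and $N$ points of multiplicity $n$ in the first neighborhood of $P$, are exactly the curves $f_{Q,\Phi}=0$ with $\Gamma$ reduced and irreducible. For such a curve, $C\setminus\{P\}$ is isomorphic to the part of $\Gamma$ over $Q\ne0$.*
2. *The topological type of $(C,P)$ determines, and is determined by, the unordered list of fiber types of $\Gamma$ at the roots of $Q$.*
3. *A deformation of $C$ over $A$ is equisingular along the section $P$ if and only if it has an equation $f_{Q,\Phi}$ over $A$ such that, for each root $s_0$ of $Q$, the curve $(s-s_0)\Phi=0$ is equisingular at its singular points on $s=s_0$.*

*Proof.* The multiplicity condition at $P$ says that the equation is $\sum_{\nu=0}^nf_\nu(T_0,T_1)T_2^{n-\nu}$, with $\deg f_\nu=nN+\nu$. Blow up $P$, set $T_0=1$, and put $w=1/T_2$. The exceptional curve is $E=\{w=0\}$ and the strict transform is $\sum f_\nu(s)w^\nu=0$. The chart at $s=\infty$ is similar.

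The strict transform has multiplicity at least $n$ at $(s_0,0)$ exactly when $(s-s_0)^{n-\nu}$ divides $f_\nu$ for all $\nu$. Imposing this at the $N$ roots of $Q$ gives $f_\nu=Q^{n-\nu}a_\nu$ with $a_0$ constant. We scale so that $a_0=1$. If $a_n(s_0)=0$, then $C$ contains the line $s=s_0$. If $a_n(s_0)\ne0$, then this line meets $C$ only at $P$. Assertion (1) follows, with the isomorphism given by $y=QT_2$.

Now blow up $(s_0,0)$. The function $y=Q(s)/w$ is a coordinate on the new exceptional curve, and $(s,y)$ are local coordinates at its points with $y\ne0,\infty$. The strict transform of $C$ meets it only at such points, because $\Phi$ is monic and $a_n(s_0)\ne0$. There the reduced total transform is $(s-s_0)\Phi=0$. Thus the resolution graph of $(C,P)$ is obtained by attaching the graphs of the fiber types to $E$, and (2) follows.

The same computations are valid over $A$, so (3) follows from (E1). ∎

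## Section 2. The Sum Lemma.

The fibers of our coverings will be sums of finite sets. This section shows how much the multiplicities of such a sum reveal about its summands.

Let $p_1,\dots,p_m$ be distinct primes, with $m\ge2$ and all $p_j\ge5$, and put $q=\prod p_j$. Let $Z_j$ be a multiset of size $p_j$ in a torsion-free abelian group. The sum $Z=Z_1+\dots+Z_m$ is a multiset of size $q$. We call a multiset *collapsed* if all of its elements are equal.

**Lemma 2.1. (The Sum Lemma)**

1. *The prime $p_j$ divides every multiplicity in $Z$ if and only if $Z_j$ is collapsed.*
2. *If one element of $Z$ has multiplicity at least $q/3$, and any other element has multiplicity one, then $Z$ is collapsed.*
3. *For $\alpha\in\mu_3$, let $Z^\alpha=c_\alpha+\sum_j\rho_{j\alpha}\mu_{p_j}\subset\mathbb C$, with all $\rho_{j\alpha}\ne0$. Suppose that every element of the union of the three multisets $Z^\alpha$ has total multiplicity three. Then $c_\alpha$ and $\rho_{j\alpha}^{p_j}$ do not depend on $\alpha$.*

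*Proof.* (1) View multisets as elements of the group ring over $\mathbb F_{p_j}$, which is a domain. There $Z$ is the product of the $Z_i$. For $i\ne j$ the factor $Z_i$ has nonzero augmentation $p_i$. So $Z$ vanishes if and only if $Z_j$ does, that is, if and only if $Z_j$ is collapsed.

(2) If the largest multiplicity in $Z_j$ is $\nu$, then every multiplicity in $Z$ is at most $\nu q/p_j$. So each $Z_j$ has an element $z_j$ of multiplicity at least $p_j/3>1$. Suppose that some $Z_j$ contains $z_j'\ne z_j$. Then $z_j+\sum_{i\ne j}z_i$ and $z_j'+\sum_{i\ne j}z_i$ are distinct elements of $Z$, and both have multiplicity at least two. This is a contradiction.

(3) A vertex of a Minkowski sum of convex polygons is a sum of points of the polygons in only one way. Hence a vertex of the convex hull of the union has multiplicity at most one in each $Z^\alpha$, and so it belongs to all three. The three convex hulls therefore coincide.

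For a convex polygon with counterclockwise edge vectors $e\in\mathbb C$, consider $\sum_e|e|^{1-p}e^p$. This quantity is translation invariant and additive under Minkowski sums. For $p=p_j$ it vanishes on a regular $p_i$-gon with $i\ne j$. On the polygon with vertices $\rho\mu_p$ it is a fixed nonzero multiple of $|\rho|^{1-p}\rho^p$, which determines $\rho^p$. Thus the sets $\rho_{j\alpha}\mu_{p_j}$ do not depend on $\alpha$, and then neither does $c_\alpha$. ∎

## Section 3. Incidence relations as congruences between polynomials.

We now express the realizations of a matroid by congruences modulo $t^3-1$. The underlying group is the generalized Jacobian of a line with three points identified. The general idea that a curve inside its Jacobian encodes projective geometry appears in Zilber's work [Zi].

**Data 3.1.** Fix the matroid $\mathcal M$ of Theorem 0.3. A *line* of $\mathcal M$ is a flat of rank two. Let $I$ be the set of flags $i=(v,\ell)$, where $v$ is a point on the line $\ell$. The flags are the edges of a connected bipartite graph on the points and lines. Orient each edge toward its point, and fix a spanning tree. Each fundamental cycle $\gamma$ has coefficients $\eta_{\gamma i}\in\{0,\pm1\}$, with $\sum_i\eta_{\gamma i}=0$.

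Put $\Omega=\mathbb Q[t]/(t^3-1)$ and identify $\mathbb P^2$ with $\mathbb P(\Omega)$. The units of $\Omega$ modulo scalars form a torus $J$, which is the complement of a triangle. Let $\Theta$ be the line spanned by $1$ and $t$. It passes through no vertex of the triangle, and every line with this property is $\lambda^{-1}\Theta$ for a unique $\lambda\in J$. The points of $\Theta\cap J$ other than $1$ are the classes of $t-x$ with $x^3\ne1$.

Let $X_0\subset\mathbb A^I$ be the scheme of those $x=(x_i)$ for which the $x_i^3$ are distinct and different from $0$ and $1$, and
$$\prod_i(t-x_i)^{\eta_{\gamma i}}=1\ \text{ in }J\quad\text{for all }\gamma.\tag{3.2}$$

**Lemma 3.3.** *The scheme $X_0$ is isomorphic over $\mathbb Q$ to an open subscheme of $\operatorname{Real}(\mathcal M)\times\mathbb A^6$ which surjects onto $\operatorname{Real}(\mathcal M)$. For $\alpha\in\mu_3$, the points $x$ and $\alpha x$ have the same image in $\operatorname{Real}(\mathcal M)$.*

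*Proof.* The relations (3.2) say that there are elements $z_v,\lambda_\ell\in J$ with
$$z_v\lambda_\ell=t-x_{(v,\ell)}\quad\text{for every flag }(v,\ell).$$
These elements are unique once one point $z_{v_0}$ is set equal to $1$. The equation places the point $z_v$ on the line $\lambda_\ell^{-1}\Theta$.

Since the $x_i$ are distinct, different points of a line of $\mathcal M$ have different images. Likewise, different lines through a point have different images. Any two points of $\mathcal M$ lie on a line, so the $z_v$ realize $\mathcal M$.

Conversely, a realization with $z_{v_0}=1$ determines its lines. Under open conditions it determines the $\lambda_\ell$ and a point of $X_0$. These two constructions are inverse to each other over any base. The realizations with $z_{v_0}=1$ form the product of $\operatorname{Real}(\mathcal M)$ with a coset of a point stabilizer in $\operatorname{PGL}_3$. That coset is open in $\mathbb A^6$.

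For surjectivity, fix a realization and choose the triangle generally. The number $x_{(v,\ell)}$ is the coordinate of $z_v$ on its line, normalized so that the sides of the triangle meet the line at the three points of $\mu_3$. The intersections of the triangle with one line, or with two distinct lines, can be chosen generally. So for two distinct flags, the pair $(x_i,x_{i'})$ is a general point of $\mathbb A^2$. Hence a general triangle satisfies all the open conditions.

Finally, $t\mapsto\alpha^{-1}t$ is a projective transformation and an automorphism of $J$. It preserves $\Theta$ and sends the class of $t-x$ to that of $t-\alpha x$. This proves the last assertion. ∎

**Data 3.4.** Choose distinct integers $r_i\ge2$ for $i\in I$. For a monic quintic $R(t)$, form the polynomials
$$R\prod_i(t-x_i)^{r_i}\qquad\text{and}\qquad R\prod_i(t-x_i)^{r_i+\eta_{\gamma i}}\quad\text{for each }\gamma.$$
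List each of them **twice**, and call the resulting list $F_1,\dots,F_m$, starting with the first polynomial. The $F_j$ are monic of the same degree $k$, and they have the same set of roots.

For a root $z$, let $a_j(z)\ge1$ be its multiplicity in $F_j$. The vector $(a_j(z))_j$ is $(1,\dots,1)$ for a root of $R$. It begins with $r_i$ for $z=x_i$, so it identifies $i$.

Let $X$ be the scheme of pairs $(x,R)$ such that:

- the $x_i$ and the five roots of $R$ have distinct cubes, different from $0$ and $1$;
- every $F_j$ is congruent to a constant modulo $t^3-1$.

**Lemma 3.5.** *The scheme $X$ is isomorphic over $\mathbb Q$ to an open subscheme of $X_0\times\mathbb A^3$ which surjects onto $X_0$.*

*Proof.* The congruences are equivalent to (3.2) together with the congruence for $F_1$. Let $\Lambda(t)$ be the inverse of $\prod(t-x_i)^{r_i}$ modulo $t^3-1$, taken of degree at most two. The congruence for $F_1$ says that
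$$R=b_0\Lambda+(t^3-1)(t^2+b_1t+b_2)$$
for some scalars $b_0,b_1,b_2$.

Fix $x$ and $b_0\ne0$. Then $R$ has no root in $\mu_3$. Outside $\mu_3$, one can prescribe two values of $R$, or one value and the derivative there, by choosing $b_1$ and $b_2$. A dimension count shows that a general $R$ has simple roots with distinct cubes, avoiding any given finite set. ∎

## Section 4. The model curves and their singularity.

In this section we attach a family of rational curves to each point of $X$. The main point, Proposition 4.6, is that all of these curves have the same singularity.

**Data 4.1.** Choose distinct primes $p_1,\dots,p_m\ge5$. Put
$$q=\prod p_j,\qquad n=3q,\qquad t=\tau^q,\qquad s=\tau^n.$$
Choose integers $e_j$, divisible by $n/p_j$ but not by $p_j$, and an integer $l$, such that
$$q<e_1,\qquad e_j+qk<e_{j+1},\qquad e_m+qk<q(3l+5).$$
For $(x,R)\in X$, consider
$$g_0(\tau)=G(t)+\sum_j\varepsilon_j\tau^{e_j}F_j(t),\qquad G(t)=(s-1)\bigl(tG_1(s)+t^2G_2(s)\bigr).$$
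The *linear parameters* are the scalars $\varepsilon_j$ and the polynomials $G_1,G_2$ of degree at most $l$.

The map $\zeta\mapsto(\alpha,\zeta_1,\dots,\zeta_m)=(\zeta^q,\zeta^{e_1},\dots,\zeta^{e_m})$ identifies $\mu_n$ with $\mu_3\times\prod\mu_{p_j}$. In this notation,
$$g_0(\zeta\tau)=G(\alpha t)+\sum_j\varepsilon_j\zeta_j\tau^{e_j}F_j(\alpha t).$$
Over $s\ne0,\infty$, the curve $y=g_0(\tau)$ has $n$ sheets. They fall into three *blocks* of size $q$, according to the value of $t$.

We call $0$, $\infty$, $1$, and the cubes of the roots of the $F_j$ the *marked* values of $s$. A value is *special* if it is marked or if two sheets meet over it.

For a pair $u=(\zeta,\zeta')$ of distinct elements of $\mu_n$, put
$$D_u=g_0(\zeta\tau)-g_0(\zeta'\tau),\qquad S=\{j\mid\zeta_j\ne\zeta_j'\}.$$
Call $u$ *inner* if $\alpha=\alpha'$, and *outer* otherwise. Over the scheme $X$ we have a factorization $D_u=K_uH_u$, where
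$$K_u=\begin{cases}\tau^{e_{\min S}}\,R(\alpha t)\prod_i(\alpha t-x_i)^{\min_{j\in S}a_j(x_i)}&\text{if $u$ is inner,}\\ t(s-1)&\text{if $u$ is outer and }S=\emptyset,\\ t&\text{if $u$ is outer and }S\ne\emptyset.\end{cases}\tag{4.2}$$
The second case uses the congruences which define $X$. The degree of $D_u$ is at most $e_{\max S}+qk$ for inner $u$, and at most $q(3l+5)$ for outer $u$. Let $h_u$ be this bound minus $\deg K_u$. It does not depend on the point of $X$. It is zero exactly when $u$ is inner and $|S|=1$.

Call two pairs with $h_u>0$ *linked* in either of the following cases.

- They are equal up to order.
- Both are inner, their vectors $(\zeta_j-\zeta_j')_j$ are proportional, and either they have the same $\alpha$ or the $F_j$ with $j\in S$ have equal exponent vectors.

Linked pairs have the same $H_u$ up to a constant factor, identically over the scheme $X$.

**Lemma 4.3.** *Fix a point of $X$. For general linear parameters, the following hold.*

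1. *Each $H_u$ has degree $h_u$ and simple zeros, none of which lies over a marked value.*
2. *Unlinked pairs have no common zero of $H_u$.*

*Proof.* (1) By Bertini's Theorem, it suffices to show that the $H_u$ form a base point free subsystem of $|\mathcal O_{\mathbb P^1}(h_u)|$ as the linear parameters vary.

For inner $u$ we have $D_u=\sum_{j\in S}\varepsilon_j(\zeta_j-\zeta_j')\tau^{e_j}F_j(\alpha t)$. The polynomial $K_u$ is the greatest common divisor of the summands, and the last summand has the full degree.

For outer $u$, the contribution of $G$ to $D_u$ is
$$(\alpha-\alpha')\,t(s-1)\bigl(G_1(s)+(\alpha+\alpha')tG_2(s)\bigr).\tag{4.4}$$
This excludes base points everywhere, except over $s=1$ when $S\ne\emptyset$. There $F_j(\alpha t)=F_j(\alpha't)\ne0$, so $\varepsilon_j$ has a nonzero coefficient for each $j\in S$.

(2) Regard $D_u(\tau)$ as a linear form in the linear parameters. We claim that if the forms of two pairs are proportional for infinitely many $\tau$, then the pairs are linked. Granting this, a common zero of an unlinked couple imposes two conditions for all but finitely many $\tau$. By the first part it imposes at least one condition for the remaining $\tau$. So (2) follows by counting dimensions.

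Write the second pair as $(\xi,\xi')$, with $\mu_3$-components $\beta,\beta'$. An inner pair and an outer pair are not proportional, since only the outer pair involves $G$.

Suppose that both pairs are outer. By (4.4), after reordering, $(\beta,\beta')=(\alpha,\alpha')$ and the factor of proportionality is one. Then
$$(\zeta_j-\xi_j)F_j(\alpha t)=(\zeta_j'-\xi_j')F_j(\alpha't)\quad\text{for all }j.$$
The polynomials $F_j(\alpha t)$ and $F_j(\alpha't)$ have no common root. Hence the two pairs are equal.

Suppose that both pairs are inner. They have the same set $S$, and for $j,j'\in S$,
$$\frac{\zeta_j-\zeta_j'}{\zeta_{j'}-\zeta_{j'}'}\cdot\frac{F_j}{F_{j'}}(\alpha t)=\frac{\xi_j-\xi_j'}{\xi_{j'}-\xi_{j'}'}\cdot\frac{F_j}{F_{j'}}(\beta t).$$
Letting $t\to\infty$ shows that the two difference vectors are proportional. If $\alpha\ne\beta$, then $F_j/F_{j'}$ is $\mu_3$-invariant. Its zeros and poles have distinct nonzero cubes, so it equals $1$. The pairs are linked in either case. ∎

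Call the parameters *good* if they satisfy (1) and (2) of Lemma 4.3. This is an open condition. Put
$$N=|I|+8+\frac1n\sum h_u,$$
where the sum has one term for each class of linked pairs. There are $|I|+8$ marked values, and the unmarked special values come from zeros of the $H_u$. Counting these zeros gives the following statement.

**Observation 4.5.** *If no $D_u$ is identically zero, then there are at most $N$ special values. Equality holds if and only if the parameters are good.*

Put $M=N+1$ and $d=nM$. The outer pairs with $S=\emptyset$ already give $N\ge q(3l+1)$, so $d>q(3l+6)$.

Let $U$ be the scheme of good parameters together with a polynomial $c(s)$ of degree $M$ such that
$$g(\tau)=c(s)+g_0(\tau)$$
has no zero over a special value. By Theorem 0.3 and Lemmas 3.3, 3.5, and 4.3, the scheme $U$ is open in the product of $Y_{\mathbb C}$ with an affine space, and it surjects onto $Y_{\mathbb C}$. The coordinates on this product are defined over $\mathbb Q$.

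The special values form a finite étale subscheme of $\mathbb P^1_U$. Let $Q$ be its equation, normalized so that $Q(1,s)$ is monic. For $o\in U$, put $\Phi=\prod_{\zeta}(y-g(\zeta\tau))$, and let $C(o)$ be the curve $f_{Q,\Phi}=0$. It is parameterized by
$$\tau\longmapsto[\,Q(1,\tau^n):\tau^nQ(1,\tau^n):g(\tau)\,].$$

**Proposition 4.6.** *The curves $C(o)$ are irreducible and rational, and they are singular only at $P$. Their topological type $\Sigma$ at $P$ does not depend on $o$. They define a morphism $U\to V_d(\Sigma)$.*

*Proof.* The sheets are distinct over the nonspecial values, so the first sentence follows from Lemma 1.2(1). The fiber types are read from (4.2) and Lemma 4.3.

- **(a)** Over $0$ there is one branch. The order of $D_u$ is $q$ for outer $u$ and $e_{\min S}$ for inner $u$.
- **(b)** Over $\infty$ there is one branch. The degree of $D_u$ is $q(3l+5)$ for outer $u$ and $e_{\max S}+qk$ for inner $u$.
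- **(c)** Over $1$ the sheets meet transversally in triples, with one sheet from each block.
- **(d)** Over $z^3$, for a root $z$ of the $F_j$, the block $t=z$ passes through one point. Two of its sheets have contact $\min_{j\in S}a_j(z)$. Each of the other $2q$ sheets meets no other sheet.
- **(e)** At a point $\tau$ over an unmarked special value, the pairs which meet form one linked class, and they meet transversally. Each class occurs for exactly $h_u$ values of $\tau$.

This list does not depend on $o$, so neither does $\Sigma$, by Lemma 1.2(2).

Now let $o$ be an $A$-point of $U$. Near a special section, each $D_u$ is a unit times a power of the local equation of that section. At marked values this follows from (4.2). At unmarked values it follows because linked pairs have proportional $H_u$. Lemmas 0.4 and 1.2(3) show that $C(o)$ is equisingular. ∎

**Observation 4.7.** *Each of the types (a), (b), (c), and the type (d) belonging to each $x_i$, occurs exactly once.*

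*Proof.* Types (a) and (b) are the only ones with a single branch. They differ because $d-q(3l+5)\ne q$. Types (c) and (d) clearly differ.

In type (d), the classes of sheets in the block $t=z$ with mutual contact at least $\kappa$ have size
$$\prod_{j:\ a_j(z)\ge\kappa}p_j.\tag{4.8}$$
So the type determines the vector $(a_j(z))_j$.

In type (e) there are two possibilities. Either only two sheets meet, or sheets meet only within blocks. In the latter case each block is a sum of nondegenerate regular polygons, and a vertex of its convex hull gives a sheet which meets no other. Neither possibility agrees with (c) or (d). ∎

## Section 5. The Reconstruction Lemma and the proof of the main theorem.

We now show that the singularity $\Sigma$ forces the whole construction. Part (1) below uses the Sum Lemma to recognize the role of each sheet. In part (2) these roles are inherited from the closed fiber.

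**Lemma 5.1. (The Reconstruction Lemma)**

1. *Every curve in $V_d(\Sigma)$ is projectively equivalent to some $C(o)$.*
2. *Let $A\to\bar A$ be a surjection, and let $C_A$ be an $A$-point of $V_d(\Sigma)$ which reduces to $C(\bar o)$ for some $\bar o\in U(\bar A)$. Then $C_A=\chi\,C(o)$, where $o\in U(A)$ lifts $\bar o$ and $\chi\in\operatorname{PGL}_3(A)$ lifts the identity.*

*Proof of (1).* By Lemma 1.2, after a projective transformation the curve is $f_{Q,\Phi}=0$, and $\Gamma$ has the fiber types listed in Proposition 4.6. Place the types (a), (b), (c) over $0,\infty,1$, and normalize $Q$.

The normalization of $\Gamma$ is rational, and it is totally ramified over $0$ and $\infty$. So $\Gamma$ is given by $s=\tau^n$ and $y=g(\tau)$, where $g$ is a polynomial of degree at most $d$. Define $D_u$ as before, using $g$.

*Step 1: the fibers over $0$ and $\infty$.* These fiber types determine the order and the degree of every $D_u$. Take $u=(1,\zeta)$, with $\zeta$ of order $p_j$ or $3$. We obtain two restrictions on the exponents of $g$.

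- Those not divisible by $p_j$ lie in $W_j=[e_j,e_j+qk]$, and $e_j$ occurs.
- Those not divisible by $3$ lie in $[q,q(3l+5)]$.

The intervals $W_j$ are disjoint. Therefore
$$g=c(s)+\tilde G(t)+\sum_jb_j(\tau),\qquad\tilde G=t\tilde G_1(s)+t^2\tilde G_2(s),\quad\deg\tilde G_1,\ \deg\tilde G_2\le l+1.\tag{5.2}$$
Here the exponents of $b_j$ lie in $W_j$ and are divisible by $q/p_j$ but not by $p_j$. Group them modulo $q$:
$$b_j=\sum_{e_j\le r<e_j+q}\tau^rb_{j,r}(t),\qquad\deg b_{j,e_j}\le k,\qquad\deg b_{j,r}<k\ \text{ for }r\ne e_j.\tag{5.3}$$

The function $b_j$ is invariant under $\mu_{p_i}$ for $i\ne j$. So the values of $g$ on a block form a translate of a sum $Z_1+\dots+Z_m$, where $Z_j$ consists of the values of $b_j$ on a $\mu_{p_j}$-orbit. The same holds for the jets of the sheets modulo any power of $s-s_0$.

*Step 2: the fibers of type (d).* Let $s_0$ have type (d), with vector $(a_j)$. Some block contributes at least $q/3$ of the $q$ concurrent sheets. By Lemma 2.1(2) this block is collapsed, so it consists of exactly those sheets. Let $z$ be its value of $t$.

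Apply Lemma 2.1(1) to the jets of this block modulo $(s-s_0)^{a_j}$. By (4.8), the multiset $Z_j$ is collapsed. Thus $(t-z)^{a_j}$ divides $b_j(\tau)-b_j(\zeta\tau)$ for all $\zeta\in\mu_{p_j}$. The average of the $b_j(\zeta\tau)$ is zero, so $(t-z)^{a_j}$ divides $b_j$. Since $z\ne0$, it divides each $b_{j,r}$.

The numbers $z$ obtained in this way define the $x_i$ and the quintic $R$, and hence the $F_j$. They come from distinct fibers, so their cubes are distinct and differ from $0$ and $1$. We have shown that $F_j$ divides each $b_{j,r}$. By (5.3),
$$b_j=\varepsilon_j\tau^{e_j}F_j(t),\qquad\varepsilon_j\ne0.$$

*Step 3: the fiber over $1$.* The block $t=\alpha$ has the values
$$c(1)+\tilde G(\alpha)+\sum_j\varepsilon_jF_j(\alpha)\,\mu_{p_j},$$
and $F_j(\alpha)\ne0$. By Lemma 2.1(3), neither $\tilde G(\alpha)$ nor $F_j(\alpha)^{p_j}$ depends on $\alpha\in\mu_3$.

The first fact gives $\tilde G_1(1)=\tilde G_2(1)=0$, so $\tilde G$ has the form of $G$ in Data 4.1. Each polynomial in the list $F_1,\dots,F_m$ is attached to two different primes. So the second fact shows that $F_j(\alpha)$ itself does not depend on $\alpha$. Hence $(x,R)\in X$.

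The special values of $g$ are the $N$ roots of $Q$, so the parameters are good by Observation 4.5. Since $a_n$ is prime to $Q$, we have $\deg c=M$, and $g$ has no zero over a special value. This gives the required $o\in U$.

*Proof of (2).* By (E1), the singular section and its infinitely near sections lift those of $C(\bar o)$. The group $\operatorname{PGL}_3$ acts transitively on configurations of a point and three distinct lines through it. After applying a suitable $\chi$, we may therefore assume that the singular section is $P$ and that the sections of types (a), (b), (c) are $s=0,\infty,1$.

By Lemma 1.2(3), the curve $C_A$ has an equation $f_{Q,\Phi}$, where $Q$ and $\Phi$ lift those of $\bar o$. Away from the special values, the root $g(\bar o)$ of $\Phi(\tau^n,y)$ is simple, so it lifts uniquely. By Lemma 0.4 this lift extends across the special values. It is therefore a polynomial $g\in A[\tau]$ of degree at most $d$.

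Lemma 0.4 also shows that each $D_u$ vanishes along each special section to the same order as on the closed fiber. We apply this to each kind of fiber in turn.

At $0$ and $\infty$ it gives (5.2) and (5.3) over $A$, since $1-\zeta^r$ is a unit whenever $\zeta^r\ne1$.

A section of type (d) has a unique cube root $z\in A$ lifting the corresponding root for $\bar o$. For $\zeta\in\mu_{p_j}$, the polynomial $b_j(\tau)-b_j(\zeta\tau)$ is divisible by $(t-z)^{a_j}$. As in Step 2, we obtain $b_j=\varepsilon_j\tau^{e_j}F_j(t)$, and $\varepsilon_j$ is a unit.

At $s=1$ we find, for each $\alpha\in\mu_3$, that $s-1$ divides
$$\tilde G(t)-\tilde G(\alpha t)+\sum_j\varepsilon_j\tau^{e_j}\bigl(F_j(t)-F_j(\alpha t)\bigr).$$
The $m+1$ summands lie in different eigenspaces of $\mu_q$, so $s-1$ divides each of them. Thus $\tilde G$ has the required form, and each $F_j$ is constant modulo $t^3-1$.

We have produced a point $o\in U(A)$ lifting $\bar o$. Its special sections are the roots of $Q$, so $C_A=C(o)$. ∎

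**Proof of Theorem 0.1.** Consider the morphisms
$$\Psi:\operatorname{PGL}_3\times U\to V_d(\Sigma),\quad(\chi,o)\mapsto\chi\,C(o),\qquad\qquad\theta:\operatorname{PGL}_3\times U\to Y_{\mathbb C},$$
where $\theta$ is the projection. By Lemma 5.1(1), $\Psi$ is surjective. By Lemma 5.1(2) and the infinitesimal lifting criterion, it is smooth. The morphism $\theta$ is smooth and surjective, with irreducible rational fibers.

We show that $\theta$ factors through $\Psi$. Suppose that $\chi\,C(o)=\chi'C(o')$ over $A$. By (E1) and Observation 4.7, the transformation $\chi^{-1}\chi'$ fixes $P$ and the sections $s=0,\infty,1$. So it fixes $s$. The same observation then gives $x_i'^{\,3}=x_i^3$ for every $i$.

On the closed fiber, the two normalizations are identified by $\tau\mapsto\zeta\tau$ for some $\zeta\in\mu_n$. Moreover, $x_i$ is the value of $t$ on the concurrent block of its fiber. Hence $x_i'\equiv\alpha x_i$ modulo the maximal ideal of $A$, with one $\alpha\in\mu_3$ for all $i$. Cube roots lift uniquely, so $x'=\alpha x$. By Lemma 3.3, the points $o$ and $o'$ have the same image in $Y$.

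Thus the two pullbacks of $\theta$ to the fiber product of $\Psi$ with itself agree on all Artinian points, and so they are equal. Flat descent gives a morphism $\pi$ with $\theta=\pi\Psi$. It is smooth and surjective, because $\theta$ and $\Psi$ are. Each fiber of $\pi$ is the image of a fiber of $\theta$, so it is irreducible and unirational. This proves (1).

An automorphism of $\mathbb C$ preserves the number of special values, and hence it preserves $U(\mathbb C)$. It commutes with $\Psi$ and $\theta$. This proves (2). It follows that a curve defined over $L$ maps to a point fixed by $\operatorname{Aut}(\mathbb C/L)$, that is, to a point of $Y(L)$.

Conversely, the fiber of $U$ over a point of $Y(L)$ is a nonempty open subset of an affine space. So it contains a point $o$ with coordinates in $L$. Then $g\in L[\tau]$. The set of special values is stable under $\operatorname{Aut}(\mathbb C/L)$, so $Q$ also has coefficients in $L$. Thus $C(o)$ is defined, and even parameterized, over $L$. This proves (3). ∎

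## Section 6. Curves with a balanced Hilbert–Burch matrix.

Rational curves of degree $2d$ with three points of multiplicity $d$ form one of the irreducible strata of [CKPU]. Up to row and column operations, their Hilbert–Burch matrices have the form
$$\begin{bmatrix}Q_1&Q_1\\Q_2&0\\0&Q_3\end{bmatrix},\qquad\deg Q_i=d.$$
We show that prescribing one further singularity inside this stratum already produces every scheme.

**Corollary 6.1.** *Retain the notation of Theorem 0.1. Let $V'$ be the scheme of irreducible curves of degree $2d$ whose singularities are three ordinary $d$-fold points and one point of type $\Sigma$. These curves are rational, and they have Hilbert–Burch matrices of the above form. There is a smooth surjective morphism $V'\to Y_{\mathbb C}$ with irreducible unirational fibers.*

*Proof.* Let $V^\circ\subset V_d(\Sigma)$ consist of the curves which meet the coordinate triangle in $3d$ distinct points. The morphism $\pi$ is $\operatorname{PGL}_3$-invariant, so $V^\circ$ is open and dense in each of its fibers.

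For a curve in $V'$, Bézout's Theorem shows that the three $d$-fold points are not collinear. It also shows that the lines joining them are not tangent to the curve at these points and meet it nowhere else.

The standard quadratic transformation identifies forms of degree $d$ linearly with forms of degree $2d$ having multiplicity at least $d$ at the coordinate points. It is an isomorphism off the triangle. By (E1), it therefore identifies $V^\circ$ with the subscheme of $V'$ on which the three $d$-fold sections are the coordinate points.

The resulting morphism $\operatorname{PGL}_3\times V^\circ\to V'$ is smooth and surjective. Two points with the same image differ by a monomial matrix, which does not change $\pi$. So $\pi$ descends to $V'$, and it has the stated properties as in the proof of Theorem 0.1.

Finally, if $(g_1,g_2,g_3)$ parameterizes a curve in $V^\circ$, then $(g_2g_3,g_1g_3,g_1g_2)$ parameterizes its transform. The Hilbert–Burch matrix of the latter has the displayed form, with $(Q_1,Q_2,Q_3)=(g_1,-g_2,-g_3)$. ∎

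**Remark 6.2.** The degrees in our construction are very large, and the singularity $\Sigma$ has many infinitely near points. We do not know whether universality holds for rational curves whose singular points are all ordinary, or all of bounded multiplicity.
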